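# Non-concentration of Patterson–Sullivan measures by counting translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Oh proved that a Patterson–Sullivan measure of a Zariski dense transverse group vanishes on every proper subvariety of the flag variety, provided the Poincaré series diverges. Their proof rests on the Hopf–Tsuji–Sullivan dichotomy for transverse groups. We give a short direct proof: the translates of a minimal subvariety of positive measure are almost disjoint, and adding up their measures bounds the Poincaré series. No ergodic theory is used, and two hypotheses of the original statement are not needed.

## 1. Introduction

### Setting

Let $G$ be a connected semisimple real algebraic group. Fix a minimal parabolic subgroup $P=MAN$ and a compatible Cartan decomposition $G=K\exp(\mathfrak a^+)K$, with Cartan projection $\mu:G\to\mathfrak a^+$ and simple roots $\Pi$. Let $w_0\in K$ represent the longest Weyl element. The opposition involution $\mathrm i=-\mathrm{Ad}_{w_0}$ satisfies $\mu(g^{-1})=\mathrm i(\mu(g))$.

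For non-empty $\theta\subset\Pi$, let $P_\theta\supset P$ be the standard parabolic subgroup, with the convention $P_\Pi=P$. Put $\mathcal F_\theta=G/P_\theta$ and $\Theta=\theta\cup\mathrm i(\theta)$. Two points of $\mathcal F_\Theta$ are *antipodal* if they form a pair in the $G$-orbit of $(P_\Theta,w_0P_\Theta)$.

Let $\Gamma<G$ be discrete and Zariski dense. Its *limit set* $\Lambda_\theta$ is the unique minimal non-empty closed $\Gamma$-invariant subset of $\mathcal F_\theta$ [B]. The group $\Gamma$ is *$\theta$-transverse* if

- $\alpha(\mu(\gamma))\to\infty$ as $\gamma\to\infty$ in $\Gamma$, for each $\alpha\in\theta$, and
- distinct points of $\Lambda_\Theta$ are antipodal.

The Iwasawa cocycle $\sigma:G\times G/P\to\mathfrak a$ is defined by $gk\in K\exp(\sigma(g,kP))N$ for $k\in K$. It is continuous and satisfies $\sigma(gh,\eta)=\sigma(g,h\eta)+\sigma(h,\eta)$.

Let $\mathfrak a_\theta=\bigcap_{\alpha\in\Pi\setminus\theta}\ker\alpha$, and let $p_\theta:\mathfrak a\to\mathfrak a_\theta$ be the projection invariant under the Weyl elements that fix $\mathfrak a_\theta$ pointwise. Put $\mu_\theta=p_\theta\circ\mu$. The map $p_\theta\circ\sigma$ descends to $\sigma_\theta:G\times\mathcal F_\theta\to\mathfrak a_\theta$ [Q, §6]. For $\psi\in\mathfrak a_\theta^*$, a *$(\Gamma,\psi)$-Patterson–Sullivan measure* is a Borel probability measure $\nu$ on $\Lambda_\theta$ such that
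$$
\nu(\gamma B)=\int_B e^{-\psi(\sigma_\theta(\gamma,\xi))}\,d\nu(\xi)\qquad(\gamma\in\Gamma,\ B\text{ Borel}).\tag{1}
$$
This is the definition of [KO] in integrated form.

### Results

In both theorems, $\Gamma<G$ is Zariski dense and $\theta$-transverse, $\psi\in\mathfrak a_\theta^*$ is arbitrary, and $\nu$ is a $(\Gamma,\psi)$-Patterson–Sullivan measure.

**Theorem A.** *If $\sum_{\gamma\in\Gamma}e^{-\psi(\mu_\theta(\gamma))}=\infty$, then $\nu(S)=0$ for every proper Zariski closed subset $S\subset\mathcal F_\theta$.*

We deduce it from a statement that does not mention subvarieties.

**Theorem B.** *Suppose that $W\subsetneq\Lambda_\theta$ is closed, that $\nu(W)>0$, and that any two distinct $\Gamma$-translates of $W$ meet in a $\nu$-null set. Then $\sum_{\gamma\in\Gamma}e^{-\psi(\mu_\theta(\gamma))}<\infty$.*

### Previous work

Results of this kind were proved by Flaminio and Spatzier [FS] for $G=\mathrm{SO}(n,1)$, and by Edwards, Lee and Oh [ELO] for $\Pi$-Anosov groups when $\mathrm i$ is trivial. Kim and Oh [KO, Theorem 1.4] proved Theorem A under two further hypotheses: $\Gamma$ is virtually torsion-free, and $\psi$ is *$(\Gamma,\theta)$-proper*, meaning that $\psi(\mu_\theta(\gamma))\to+\infty$ as $\gamma\to\infty$.

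More recently, Dang, Kapovich, Lyubich and Zhao [DKLZ, §6.4] treated Gibbs measures of non-elementary Anosov subgroups of complex groups, without Zariski density. In that setting a subvariety is either null or contains the limit set.

For transverse groups, the simplest earlier proof I know is that of [KO]. It uses:

- a bound on the critical exponent from [KOW];
- existence and uniqueness of Patterson–Sullivan measures $\nu_\psi$ and $\nu_{\psi\circ\mathrm i}$;
- the absence of atoms;
- ergodicity of $\Gamma$ for $\nu_\psi\times\nu_{\psi\circ\mathrm i}$.

The last three come from the work of Canary, Zhang and Zimmer [CZZ] on the Hopf–Tsuji–Sullivan dichotomy; see also [KOW, BCZZ]. That theory goes through shadows, conical limit points, and a flow space with a Bowen–Margulis–Sullivan measure.

### What is new

The proof below uses none of these inputs. Beyond the definitions, it needs only the Cartan decomposition, the open Bruhat cell, and the descending chain condition for Zariski closed sets. It gives the full theorem of [KO] without the torsion and properness hypotheses. The absence of atoms becomes a special case of the conclusion.

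The idea is to compare the term $e^{-\psi(\mu_\theta(\gamma))}$ with $\nu(\gamma W)$. The distinct translates of $W$ have total measure at most $1$, but each may arise from infinitely many $\gamma$. The new step is to fix a point $x$ and sort the elements $\gamma$ by the position of $\gamma^{-1}x$. While $\gamma^{-1}x$ stays in a compact set disjoint from $W$, each translate arises only boundedly often.

The other ingredients are familiar, and we prove them all. Passing to a minimal subvariety is a classical device, used in [ELO, KO]. Lemma 1 combines the convergence property of transverse groups [KLP] with a standard cocycle estimate [Q]; compare the expanding cocycles of [BCZZ]. In §3, Step 2 is the compactness argument behind Sullivan's shadow lemma [Su], and Step 3 is a variant of [KO, Lemma 3.1] that allows torsion and one-point sets.

## 2. Contraction

Write $\Lambda=\Lambda_\theta$ and
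$$\omega(\gamma)=e^{-\psi(\mu_\theta(\gamma))}.$$

Limit sets are Zariski dense. Indeed, if $S$ is a proper Zariski closed subset of a flag variety and $\xi$ is any point of that variety, then $\{g:g\xi\in S\}$ is a proper Zariski closed subset of $G$, so it does not contain $\Gamma$. In particular $\Lambda$ and $\Gamma$ are infinite. By (1), $\Gamma$ preserves $\nu$-null sets, so $\operatorname{supp}\nu=\Lambda$ by minimality.

**Lemma 1.** *Every sequence of distinct elements of $\Gamma$ has a subsequence $(\gamma_n)$ for which there are $a,b\in\Lambda$ with the following property. For each compact $Q\subset\Lambda\setminus\{b\}$,*
$$
\gamma_n\to a\ \text{ uniformly on }Q,\qquad \nu(\gamma_nQ)\asymp\omega(\gamma_n)\,\nu(Q),\tag{2}
$$
*where the multiplicative constants do not depend on $n$. The same holds for $(\gamma_n^{-1})$ with $a$ and $b$ exchanged.*

We call such a sequence $(\gamma_n)$ *contracting*, and always denote its two points by $a$ and $b$.

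*Proof.* The projection $\mathcal F_\Theta\to\mathcal F_\theta$ maps $\Lambda_\Theta$ onto a minimal set, hence onto $\Lambda$. It is injective on $\Lambda_\Theta$, because an antipodal pair projects to a translate of $(P_\theta,w_0P_\theta)$ and $w_0\notin P_\theta$. So we may identify $\Lambda$ with $\Lambda_\Theta$.

Write $\gamma_n=k_nt_nl_n$ with $t_n=\exp\mu(\gamma_n)$ and $k_n,l_n\in K$. Pass to a subsequence so that $k_n\to k$ and $l_n\to l$. Put
$$a=kP_\Theta,\qquad b=l^{-1}w_0P_\Theta.$$

Let $U$ be the unipotent radical of $w_0P_\Theta w_0^{-1}$, the parabolic subgroup opposite to $P_\Theta$. The map $u\mapsto uP_\Theta$ is a homeomorphism from $U$ onto the open Bruhat cell, and $O=l^{-1}UP_\Theta$ is the Zariski open set of points antipodal to $b$. Transversality, applied to $\gamma_n$ and $\gamma_n^{-1}$, gives $\alpha(\mu(\gamma_n))\to\infty$ for all $\alpha\in\Theta$. Each root in $\operatorname{Lie}U$ is negative and involves a simple root from $\Theta$. Hence $t_nut_n^{-1}\to e$ uniformly for $u$ in compact subsets of $U$.

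Let $Q\subset O$ be compact. For large $n$ and all $\xi\in Q$, we can write $l_n\xi=uP_\Theta$ with $u$ in a fixed compact subset of $U$. Put $g=l_n^{-1}u$ and $v=t_nut_n^{-1}$, so that $\xi=gP_\Theta$ and $\gamma_ng=k_nvt_n$. Then, uniformly in $\xi\in Q$,
$$
\gamma_n\xi=k_nvP_\Theta\to a
$$
and, by the cocycle identity,
$$
\sigma(\gamma_n,gP)=\sigma(k_nv,P)+\mu(\gamma_n)-\sigma(g,P)=\mu(\gamma_n)+O(1).
$$
Applying $\psi\circ p_\theta$ and using (1), we get (2) for compact $Q\subset O\cap\Lambda_\Theta$.

By Zariski density, $\Lambda_\Theta$ contains a point $\xi\in O$, so $a=\lim\gamma_n\xi\in\Lambda_\Theta$. The same argument applies to the Cartan decomposition
$$\gamma_n^{-1}=(l_n^{-1}w_0)\exp(\mu(\gamma_n^{-1}))(w_0^{-1}k_n^{-1}),$$
with $a$ and $b$ exchanged. In particular $b\in\Lambda_\Theta$. Transversality now gives $\Lambda_\Theta\setminus\{b\}\subset O$, and likewise for the inverse sequence. ∎

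The next lemma says that $\psi$ is automatically $(\Gamma,\theta)$-proper. A reader who wants only the statement in [KO], where this is assumed, can skip its proof.

**Lemma 2.** *$\omega(\gamma)\to0$ as $\gamma\to\infty$ in $\Gamma$.*

*Proof.* It suffices to prove this along a contracting sequence. Choose disjoint compact sets $Q_1,Q_2\subset\Lambda\setminus\{b\}$ of positive measure. For each $n$, at least one of $\gamma_nQ_1$ and $\gamma_nQ_2$ misses $a$. That set lies in a punctured ball about $a$ of radius $r_n$, where $r_n\to0$. The measures of these punctured balls tend to $0$, so (2) gives $\omega(\gamma_n)\asymp\min_j\nu(\gamma_nQ_j)\to0$. ∎

Thus, for a contracting sequence and a compact set $Q\subset\Lambda$,
$$
b\notin Q\ \Longrightarrow\ \nu(\gamma_nQ)\to0,\qquad\quad a\notin Q\ \Longrightarrow\ \nu(\gamma_n^{-1}Q)\to0.\tag{3}
$$

## 3. Proof of Theorem B

Let $\mathcal T=\{\gamma W:\gamma\in\Gamma\}$ be the set of translates of $W$. Each has positive measure, and the hypothesis gives
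$$
\sum_{T\in\mathcal T}\nu(T)\le1.\tag{4}
$$

**Step 1.** *Every $y\in\Lambda$ lies outside two distinct members of $\mathcal T$.*

By minimality, a proper closed subset of $\Lambda$ can be translated off any given point. Take a contracting sequence and $T\in\mathcal T$ with $b\notin T$. By (3), the positive numbers $\nu(\gamma_nT)$ tend to $0$. So two distinct members of $\mathcal T$ have a union of measure less than $1$. Translate this union off $y$.

**Step 2.** *If $T_1,T_2\in\mathcal T$ are distinct, there is a constant $C$ such that*
$$\omega(\gamma)\le C\big(\nu(\gamma T_1)+\nu(\gamma T_2)\big)\qquad\text{for all }\gamma\in\Gamma.$$

Otherwise $\nu(\gamma_n(T_1\cup T_2))/\omega(\gamma_n)\to0$ along a sequence of distinct elements, which we may take to be contracting. The sets $T_1\setminus T_2$ and $T_2\setminus T_1$ are disjoint and have positive measure. One of them misses $b$, and it contains a compact set $Q$ of positive measure. Then $\nu(\gamma_nQ)\asymp\omega(\gamma_n)$ by (2), a contradiction.

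**Step 3.** *If $T\in\mathcal T$ and $V\subset\Lambda\setminus T$ is compact, then the following set is finite:*
$$R(T,V)=\{h\in\Gamma: hT=T,\ hV\cap V\ne\emptyset\}.$$

Otherwise it contains a contracting sequence $(\gamma_n)$. Since $\nu(\gamma_n^{\pm1}T)=\nu(T)>0$, (3) shows that $a,b\in T$. Thus $b\notin V$, so $\gamma_n\to a$ uniformly on $V$. As $a\notin V$, we get $\gamma_nV\cap V=\emptyset$ for large $n$, a contradiction.

**Step 4: the count.** Fix $x\in\Lambda$. For $V\subset\Lambda$, put
$$\Gamma_V=\{\gamma\in\Gamma:\gamma^{-1}x\in V\}.$$
Given $y\in\Lambda$, Step 1 provides distinct $T_1,T_2\in\mathcal T$ and a compact neighbourhood $V$ of $y$ in $\Lambda$ that is disjoint from both.

Suppose that $\gamma,\gamma'\in\Gamma_V$ and $\gamma T_j=\gamma'T_j$. Then $h=\gamma'^{-1}\gamma$ preserves $T_j$ and sends $\gamma^{-1}x\in V$ to $\gamma'^{-1}x\in V$. Hence $h\in R(T_j,V)$. So the map
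$$\Gamma_V\to\mathcal T,\qquad\gamma\mapsto\gamma T_j$$
is at most $N_j$-to-one, where $N_j=\#R(T_j,V)$ is finite by Step 3. Step 2 and (4) now give
$$
\sum_{\gamma\in\Gamma_V}\omega(\gamma)\le C\sum_{j=1}^2\sum_{\gamma\in\Gamma_V}\nu(\gamma T_j)\le C(N_1+N_2)<\infty.
$$
Finitely many such neighbourhoods $V$ cover $\Lambda$, and the corresponding sets $\Gamma_V$ cover $\Gamma$. Therefore $\sum_{\gamma\in\Gamma}\omega(\gamma)<\infty$. ∎

## 4. Proof of Theorem A

Suppose $\nu(S)>0$. By the descending chain condition, $S$ contains a Zariski closed set $Z$ that is minimal under inclusion among those of positive measure. Since $\Gamma$ preserves Zariski closed sets and null sets, every translate of $Z$ is minimal too. Hence
$$\nu(\gamma Z\cap\gamma'Z)>0\quad\Longrightarrow\quad\gamma Z=\gamma Z\cap\gamma'Z=\gamma'Z.$$
So the closed set $W=Z\cap\Lambda$ has positive measure, and its distinct translates meet in null sets. Also $W\ne\Lambda$, because $\Lambda$ is Zariski dense. By Theorem B the Poincaré series converges, contrary to hypothesis. ∎

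**Remark.** If $\Gamma$ is Zariski dense and $\theta$-Anosov, the existence of a $(\Gamma,\psi)$-Patterson–Sullivan measure implies that the series diverges [LO, Sa]. So, exactly as in [KO], Theorem A applies to every Patterson–Sullivan measure of such a group.
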